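\documentclass[10pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb,parskip}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
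\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bD}{\boldsymbol{\Delta}}

\title{A short proof for a nonparametric two-sample test for random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We revisit the kernel test for whether two random dot product graphs
  share a latent position distribution. Tang, Athreya, Sussman,
  Lyzinski and Priebe showed that replacing the latent positions by
  their spectral estimates changes the test statistic, almost surely,
  by $o(1/N)$ under the null hypothesis and by $o(\log^2 N/N)$ under
  the alternative, where $N$ is the total number of vertices. We give
  a short, self-contained proof under the same assumptions, and
  improve the second rate to $O(\sqrt{\log N}/N)$. The proof rests on
  one identity for a perturbed eigenvector and one Taylor expansion of
  the statistic. It uses no empirical process theory and no
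  reproducing kernel Hilbert space.
\end{abstract}

\section{Introduction}
\label{sec:introduction}
The two-sample problem for random dot product graphs starts from
\begin{equation*}
  X_1,\dots,X_n \overset{\mathrm{i.i.d.}}{\sim} F, \quad
  Y_1,\dots,Y_m \overset{\mathrm{i.i.d.}}{\sim} G; \qquad
  \bA_{ij} \sim \mathrm{Bernoulli}(X_i^\top X_j), \quad
  \bB_{kl} \sim \mathrm{Bernoulli}(Y_k^\top Y_l).
\end{equation*}
Only the adjacency matrices $\bA$ and $\bB$ are seen, and one asks
whether $F$ and $G$ agree up to an orthogonal transformation of
$\R^d$. \citet{tang-nonpar} estimate the latent positions spectrally
and insert the estimates into the maximum mean discrepancy statistic
of \citet{gretton}. Their main theorem (Theorem~5 there) says that,
under the null hypothesis, this substitution is negligible even at the
scale $1/(m+n)$ on which the statistic fluctuates.

In this paper we give a simpler proof of that theorem. The original
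argument passes from a $U$-statistic to a $V$-statistic, which is a
squared norm in a Hilbert space. It controls this norm by a
concentration inequality for Hilbert-valued sums and by a chaining
bound for an empirical process of the estimated positions. The
chaining bound is combined with four perturbation estimates imported
from \citet{lyzinski} and \citet{tang-semipar}. The argument below
needs none of these steps or estimates. It is built from Hoeffding's
inequality, the Weyl and Davis--Kahan inequalities, and the usual net
bound for a spectral norm.

The idea is to regard the statistic as an ordinary function of $m+n$
points and to expand it to second order in the estimation errors.
Three sums appear. In two of them, the coefficients are differences
between an average over one sample and an average over the other, and
so are small under the null hypothesis. The third couples the errors
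at distinct vertices. Summing over one of the two vertices first
leaves only $(m+n)d$ linear forms in the errors, each with
coefficients determined by the latent positions. A union bound
therefore takes the place of chaining.

Several ingredients come from earlier work. The use of a Taylor
expansion, with Hoeffding's inequality applied to the linear term
given the latent positions, is due to \citet{tang-nonpar}. The closest
argument to ours is that of \citet{levin}, who expand a $U$-statistic
of the embedding directly. They work at the coarser scale $n^{-1/2}$
and leave degenerate statistics, such as the present one, aside. Our
eigenvector identity is a form of classical first-order perturbation
theory \citep{stewart}, and bounds for linear forms of eigenvectors
appear in, e.g., \citet{koltchinskii} and \citet{chen}.
\citet{agterberg} extend the test to sparse graphs and to negative or
repeated eigenvalues; we do not treat those settings.

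Section~\ref{sec:background} fixes the model, the statistic and the
standard inequalities. Section~\ref{sec:main} states two lemmas and
proves the theorem. Section~\ref{sec:extensions}, which the proof does
not use, shows how to choose eigenvector signs from the data and
recovers the empirical process results of \citet{tang-nonpar}.
Section~\ref{sec:discussion} concludes, and the first lemma is proved
in the appendix.

\section{Background and Setting}
\label{sec:background}
The model is that of \citet{young}.

\begin{definition}
  Let $F$ be a distribution on a set $\Omega \subset \R^d$ with
  $x^\top y \in [0,1]$ for all $x,y \in \Omega$. We write
  $(\bX,\bA) \sim \mathrm{RDPG}(F)$ when the rows $X_1,\dots,X_n$ of
  $\bX$ are i.i.d.\ with law $F$, the matrix $\bA$ is symmetric with
  zero diagonal, and, given $\bX$, the entries $\bA_{ij}$, $i<j$, are
  independent $\mathrm{Bernoulli}(X_i^\top X_j)$ variables.
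\end{definition}
Taking $x=y$ shows that $\Omega$ lies in the closed unit ball
$\mathbb{B}$ of $\R^d$.

\begin{definition}
  An \emph{adjacency spectral embedding} of $\bA$ is an $n\times d$
  matrix $\hat\bX$ with columns $\hat\lambda_k^{1/2}\hat u_k$, where
  $\hat\lambda_1 \ge \dots \ge \hat\lambda_d$ are the $d$ largest
  eigenvalues of $|\bA| = (\bA^\top\bA)^{1/2}$ and
  $\hat u_1,\dots,\hat u_d$ are orthonormal eigenvectors for them.
\end{definition}

\subsection{Two-sample hypothesis testing}
For an orthogonal matrix $\bQ$, let $F\circ\bQ$ be the law of
$\bQ^\top X$ when $X\sim F$. Given independent
$(\bX,\bA)\sim\mathrm{RDPG}(F)$ and $(\bY,\bB)\sim\mathrm{RDPG}(G)$ on
$n$ and $m$ vertices, the hypotheses are
\begin{equation*}
  H_0\colon F = G\circ\bQ \ \text{ for some orthogonal } \bQ
  \qquad\text{against}\qquad
  H_A\colon F \ne G\circ\bQ \ \text{ for every orthogonal } \bQ .
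\end{equation*}
We put $N=m+n$ and take limits as $m,n\to\infty$ with
$m/N\to\rho\in(0,1)$. Nothing is assumed about the joint law of graphs
belonging to different terms of the sequence.

\subsection{Maximum mean discrepancy}
We call a symmetric function $\kappa\colon\R^d\times\R^d\to\R$ a
\emph{radial kernel} if $\kappa(\bQ x,\bQ y)=\kappa(x,y)$ for all
orthogonal $\bQ$. Every function of $\|x-y\|$ qualifies. The test
statistic is
\begin{equation*}
  U_{n,m}(\bX,\bY) = \frac{1}{n(n-1)}\sum_{i\ne j}\kappa(X_i,X_j)
  - \frac{2}{mn}\sum_{i,k}\kappa(X_i,Y_k)
  + \frac{1}{m(m-1)}\sum_{k\ne l}\kappa(Y_k,Y_l).
\end{equation*}
It is convenient to pool the samples. Number the vertices of the two
graphs $1,\dots,N$, starting with the first graph. Set $c_{aa}=0$ and,
for $a\ne b$,
\begin{equation*}
  c_{ab} = \begin{cases}
    N/(n(n-1)) & \text{if } a,b\le n,\\
    N/(m(m-1)) & \text{if } a,b> n,\\
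    -N/(mn) & \text{otherwise.}
  \end{cases}
\end{equation*}
For pooled data $z_1,\dots,z_N$ we then have
$N U_{n,m}=\sum_{a,b}c_{ab}\,\kappa(z_a,z_b)$. The proof uses only
three properties of the weights:
\begin{equation}
  \label{eq:weights}
  c_{ab}=c_{ba}, \qquad \max_{a,b}|c_{ab}|=O(1/N), \qquad
  \sum_b c_{ab}=0 \ \text{ for each } a .
\end{equation}

\subsection{Notation and standard inequalities}
The Euclidean and spectral norms are written $\|\cdot\|$, and the
Frobenius norm and inner product $\|\cdot\|_F$ and
$\langle\cdot,\cdot\rangle$. Throughout,
\begin{equation*}
  \eps=\sqrt{(\log N)/N}.
\end{equation*}
For random variables $\xi$ and $\eta\ge0$ depending on $N$, we write
$\xi\lesssim\eta$ if for each $q>0$ there are constants $C,N_0$ such
that $\Prob(|\xi|>C\eta)\le N^{-q}$ for $N\ge N_0$. By the union
bound, polynomially many such estimates with common constants hold
simultaneously. By the Borel--Cantelli lemma, $\xi\lesssim\eta$
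implies that $\xi=O(\eta)$ almost surely. We use the following
textbook facts.

\begin{itemize}
\item[(H)] \citep{hoeffding} If $\xi_i$ are independent and
  $|\xi_i|\le b_i$, then for $t>0$,
  \begin{equation*}
    \Prob\Bigl(\Bigl|\sum_i(\xi_i-\Ex\xi_i)\Bigr|>t\Bigr)
    \le 2\exp\Bigl(-\frac{t^2}{2\sum_i b_i^2}\Bigr).
  \end{equation*}
\item[(P)] (Weyl; Davis--Kahan, in the form given by \citealp{yu}) If
  $\bS,\bS'$ are symmetric, their $k$th largest eigenvalues differ by
  at most $\|\bS'-\bS\|$. Suppose that the $k$th eigenvalue of $\bS$
  is simple and at distance at least $g>0$ from the others. Then unit
  $k$th eigenvectors $u,u'$ of $\bS,\bS'$ with $u^\top u'\ge0$ satisfy
  $\|u'-u\|\le 2^{3/2}\|\bS'-\bS\|/g$.
\item[(N)] \citep[Lemmas~5.2 and~5.4]{vershynin} There is a set
  $\mathcal{N}$ of at most $9^n$ unit vectors such that
  $\|\bS\|\le2\max_{u\in\mathcal{N}}|u^\top\bS u|$ for every symmetric
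  $n\times n$ matrix $\bS$.
\end{itemize}

\section{Main Results}
\label{sec:main}
We work under the assumption of \citet{tang-nonpar}.

\begin{assumption}
  \label{ass:distinct}
  Each of $\Ex[X_1X_1^\top]$ and $\Ex[Y_1Y_1^\top]$ has rank $d$ and
  $d$ distinct eigenvalues.
\end{assumption}

Eigenvectors are then determined up to sign, and the signs must be
fixed before the theorem can be stated. Let $\bT_1$ and $\bW_1$ be
orthogonal matrices whose columns are eigenvectors of
$\Ex[X_1X_1^\top]$ and $\bX^\top\bX$, respectively, in decreasing
order of eigenvalue. Take any of the $2^d$ choices of $\bT_1$. Orient
each column of $\bW_1$ to have nonnegative inner product with the same
column of $\bT_1$, and each column of $\hat\bX$ to have nonnegative
inner product with the same column of $\bX\bW_1$. Ties are broken by a
fixed rule, so that $\bW_1$ is a function of $\bX$. Define $\bT_2$,
$\bW_2$ and $\hat\bY$ in the same way. We say that the signs are
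\emph{matched} if
\begin{equation}
  \label{eq:matched}
  F\circ\bT_1=G\circ\bT_2 .
\end{equation}
Under $H_0$ every $\bT_1$ has a match: if $F=G\circ\bQ$, take
$\bT_2=\bQ\bT_1$.

\begin{remark}
  These conventions are implicit in the statement of
  \citet{tang-nonpar}, whose proof uses them and, under $H_0$, invokes
  Eq.~\eqref{eq:matched}. Matching cannot be dropped
  (\S~\ref{sec:example}), but it can be achieved from the data
  (\S~\ref{sec:signs}). The orientation rules themselves exclude no
  embedding. By Lemma~\ref{lem:embedding} and its proof, almost surely
  there are no ties for large $N$, and then $\hat\bX$ runs through all
  $2^d$ embeddings of $\bA$ as $\bT_1$ varies. Since there are
  finitely many pairs $(\bT_1,\bT_2)$, almost sure conclusions for
  fixed pairs persist when the pair is selected using $N$ and the
  data.
\end{remark}

Let $Z_a^0$, $Z_a$ and $\hat Z_a$, for $1\le a\le N$, denote the
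pooled rows of $(\bX\bT_1,\bY\bT_2)$, $(\bX\bW_1,\bY\bW_2)$ and
$(\hat\bX,\hat\bY)$, respectively. Let $\bD$ be the $N\times d$ matrix
with rows $\Delta_a=\hat Z_a-Z_a$.

\subsection{Two technical lemmas}
The first lemma says that the estimation error has bounded total size
and is small in any direction chosen without looking at the edges.

\begin{lemma}
  \label{lem:embedding}
  Under Assumption~\ref{ass:distinct},
  \begin{equation*}
    \mathrm{(i)}\ \ \max_a\|Z_a-Z_a^0\|\lesssim\eps, \qquad
    \mathrm{(ii)}\ \ \|\bD\|_F\lesssim1, \qquad
    \mathrm{(iii)}\ \ \langle\bM,\bD\rangle\lesssim\eps\|\bM\|_F .
  \end{equation*}
  In (iii), $\bM$ is any $N\times d$ matrix that is a function of
  $(\bX,\bY)$, and the constants do not depend on $\bM$.
\end{lemma}

The proof is in \S~\ref{sec:proof-lemma}. In outline, one subtracts
the eigenvector equations for $\bA$ and $\bX\bX^\top$. This expresses
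each column of the error as a linear function of $\bA-\bX\bX^\top$, to
which (H) applies, plus a remainder of norm $O(N^{-1/2})$. Applying
(iii) to the $Nd$ matrices with one entry equal to $1$ and the rest
$0$ gives
\begin{equation}
  \label{eq:rows}
  \max_a\|\Delta_a\|\lesssim\eps .
\end{equation}

The second lemma is the only place where the null hypothesis enters.

\begin{lemma}
  \label{lem:cancel}
  Suppose that Assumption~\ref{ass:distinct} and
  Eq.~\eqref{eq:matched} hold, and let
  $\psi\colon\mathbb{B}\times\mathbb{B}\to\R$ be continuous. Then,
  almost surely,
  \begin{equation*}
    \max_a\Bigl|\sum_b c_{ab}\,\psi(Z_a,Z_b)\Bigr|
  \end{equation*}
  tends to $0$, and it is $O(\eps)$ if $\psi$ is Lipschitz.
\end{lemma}
\begin{proof}
  By Eq.~\eqref{eq:matched}, the points $Z_1^0,\dots,Z_N^0$ are i.i.d.
  Given $Z_a^0$, the sum $\sum_{b\ne a}c_{ab}\,\psi(Z_a^0,Z_b^0)$ has
  independent terms of size $O(1/N)$, and it has mean zero because
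  $\sum_b c_{ab}=0$. By (H) it is $\lesssim\eps$, uniformly in $a$. By
  Lemma~\ref{lem:embedding}(i), passing from $Z^0$ to $Z$ moves every
  argument of $\psi$ by $O(\eps)$, almost surely. Since
  $\sum_b|c_{ab}|=O(1)$, this changes the sums uniformly by $o(1)$,
  and by $O(\eps)$ if $\psi$ is Lipschitz.
\end{proof}

\subsection{Consistent testing}
The following contains Theorem~5 of \citet{tang-nonpar}.

\begin{theorem}
  \label{thm:main}
  Let $(\bX,\bA)\sim\mathrm{RDPG}(F)$ and
  $(\bY,\bB)\sim\mathrm{RDPG}(G)$ be independent and satisfy
  Assumption~\ref{ass:distinct}. Let $\kappa$ be a twice continuously
  differentiable radial kernel, and let $m,n\to\infty$ with
  $m/N\to\rho\in(0,1)$. Put $\bW_{n,m}=\bW_2\bW_1^\top$ and
  \begin{equation*}
    D_N=N\bigl(U_{n,m}(\hat\bX,\hat\bY)-U_{n,m}(\bX,\bY\bW_{n,m})\bigr).
  \end{equation*}
  \begin{itemize}
  \item[(a)] Under $H_0$, with matched signs, $D_N\to0$ almost surely.
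  \item[(b)] Under either hypothesis and with any signs,
    $D_N=O(\sqrt{\log N})$ almost surely. In particular,
    $D_N/\log^2N\to0$ almost surely under $H_A$.
  \end{itemize}
\end{theorem}
\begin{proof}
  All $O(\cdot)$ and $o(\cdot)$ statements in this proof hold almost
  surely. Because $\kappa$ is radial,
  $U_{n,m}(\bX,\bY\bW_{n,m})=U_{n,m}(\bX\bW_1,\bY\bW_2)$, and so
  \begin{equation*}
    D_N=\sum_{a,b}c_{ab}
    \bigl(\kappa(Z_a+\Delta_a,Z_b+\Delta_b)-\kappa(Z_a,Z_b)\bigr).
  \end{equation*}
  Expand each bracket to second order. The Hessian of $\kappa$ is
  uniformly continuous on compact sets, so by Eq.~\eqref{eq:rows} the
  remainders are $o(1)(\|\Delta_a\|^2+\|\Delta_b\|^2)$, uniformly in
  $a$ and $b$. Their total contribution is $o(1)\|\bD\|_F^2=o(1)$, by
  Eq.~\eqref{eq:weights} and Lemma~\ref{lem:embedding}(ii). Collecting
  the other terms by the symmetry of $\kappa$ and of the weights, we
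  get
  \begin{equation}
    \label{eq:taylor}
    D_N=2\sum_a g_a^\top\Delta_a+\sum_a\Delta_a^\top\bK_a\Delta_a
    +\sum_a\Delta_a^\top\ell_a+o(1),
  \end{equation}
  where, with $\partial_1$ and $\partial_2$ denoting derivatives in
  the first and second argument,
  \begin{equation*}
    g_a=\sum_b c_{ab}\,\partial_1\kappa(Z_a,Z_b), \qquad
    \bK_a=\sum_b c_{ab}\,\partial_1^2\kappa(Z_a,Z_b), \qquad
    \ell_a=\sum_b c_{ab}\,\partial_1\partial_2\kappa(Z_a,Z_b)\,\Delta_b .
  \end{equation*}

  The matrix with rows $g_a$ is a function of $(\bX,\bY)$ and has
  Frobenius norm at most $\sqrt N\max_a\|g_a\|$. By
  Lemma~\ref{lem:embedding}(iii), the first sum in
  Eq.~\eqref{eq:taylor} is $O(\sqrt{\log N}\max_a\|g_a\|)$. By
  Lemma~\ref{lem:embedding}(ii), the second is $O(\max_a\|\bK_a\|)$.

  For the third, each coordinate of each $\ell_a$ has the form
  $\langle\bM,\bD\rangle$, where $\bM$ is a function of $(\bX,\bY)$
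  with entries $O(1/N)$, so that $\|\bM\|_F=O(N^{-1/2})$.
  Lemma~\ref{lem:embedding}(iii), applied to these $Nd$ matrices,
  gives $\max_a\|\ell_a\|\lesssim\eps N^{-1/2}$. Hence
  \begin{equation*}
    \Bigl|\sum_a\Delta_a^\top\ell_a\Bigr|
    \le\|\bD\|_F\,\sqrt N\max_a\|\ell_a\|=O(\eps).
  \end{equation*}
  Altogether,
  \begin{equation}
    \label{eq:final}
    D_N=O\Bigl(\sqrt{\log N}\,\max_a\|g_a\|+\max_a\|\bK_a\|\Bigr)+o(1).
  \end{equation}
  Both maxima are bounded, by Eq.~\eqref{eq:weights}, which proves
  (b). Under Eq.~\eqref{eq:matched}, apply Lemma~\ref{lem:cancel} to
  the entries of $\partial_1\kappa$, which are Lipschitz on
  $\mathbb{B}\times\mathbb{B}$, and to those of $\partial_1^2\kappa$,
  which are continuous. It gives $\max_a\|g_a\|=O(\eps)$ and
  $\max_a\|\bK_a\|=o(1)$. As $\eps\sqrt{\log N}\to0$, this proves (a).
\end{proof}

\begin{remark}
  The proof does not require $\kappa$ to be positive definite or
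  universal. Those properties matter only when the statistic is used
  to separate $H_0$ from $H_A$, as in \S~\ref{sec:signs}.
\end{remark}

\section{Extensions}
\label{sec:extensions}
We record two further consequences of Lemma~\ref{lem:embedding}.

\subsection{Choosing the signs from the data}
\label{sec:signs}
The need to align the two embeddings is well known; see \citet{chung},
and \citet{agterberg} for a method based on optimal transport. Under
Assumption~\ref{ass:distinct} a finite search suffices. Suppose that
$\kappa$ is also positive definite and universal on $\mathbb{B}$. For
independent i.i.d.\ samples from two laws on $\mathbb{B}$, the mean of
$U_{n,m}$ is their squared maximum mean discrepancy, which is zero if
the laws agree and positive otherwise \citep{gretton}.

\begin{proposition}
  In the setting of Theorem~\ref{thm:main}, with such a kernel, take
  any embedding $\hat\bX$ of $\bA$ and choose the column signs of
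  $\hat\bY$ to minimize $U_{n,m}(\hat\bX,\hat\bY)$. Under $H_0$,
  almost surely, the signs are matched for all large $N$, $D_N\to0$,
  and $U_{n,m}(\hat\bX,\hat\bY)\to0$. Under $H_A$,
  $\liminf U_{n,m}(\hat\bX,\hat\bY)>0$ almost surely.
\end{proposition}
\begin{proof}
  Fix $(\bT_1,\bT_2)$. By Lemma~\ref{lem:embedding}(i) and
  Eq.~\eqref{eq:rows},
  $U_{n,m}(\hat\bX,\hat\bY)-U_{n,m}(\bX\bT_1,\bY\bT_2)\to0$ almost
  surely. Changing one of the $N$ independent latent positions changes
  $U_{n,m}(\bX\bT_1,\bY\bT_2)$ by at most $C/N$. By the bounded
  differences inequality \citep{mcdiarmid}, it therefore deviates from
  its mean by more than $t$ with probability at most
  $2\exp(-2Nt^2/C^2)$. Thus $U_{n,m}(\hat\bX,\hat\bY)$ converges
  almost surely, to zero if the pair is matched and to a positive
  constant if not. There are finitely many pairs. Under $H_0$ every
  $\bT_1$ has a match, and under $H_A$ none has. The claims follow
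  from this and Theorem~\ref{thm:main}(a).
\end{proof}

\subsection{A functional central limit theorem}
The empirical process bound behind the original proof can also be had
without chaining.

\begin{proposition}
  Suppose that Assumption~\ref{ass:distinct} holds. Let $\mathcal{F}$
  be a class of twice continuously differentiable functions on an open
  neighborhood of $\operatorname{supp}F$, with uniformly bounded first
  and second derivatives. Then, almost surely,
  \begin{equation*}
    \sup_{f\in\mathcal{F}}\Bigl|\frac1{\sqrt n}\sum_{i=1}^n
    \bigl(f(\bW_1\hat X_i)-f(X_i)\bigr)\Bigr|\to0 .
  \end{equation*}
\end{proposition}
\begin{proof}
  For continuous $h\colon\operatorname{supp}F\to\R^d$, put
  $J_n(h)=n^{-1/2}\sum_{i\le n}h(X_i)^\top\bW_1\Delta_i$. Since
  $\bW_1\hat X_i=X_i+\bW_1\Delta_i$, Taylor's theorem and
  Eq.~\eqref{eq:rows} show that the normalized sum equals
  $J_n(\nabla f)+O(n^{-1/2}\|\bD\|_F^2)$, uniformly in $f$. The map
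  $J_n$ is linear, with $|J_n(h)|\le\|\bD\|_F\|h\|_\infty$. By
  Lemma~\ref{lem:embedding}, $\|\bD\|_F=O(1)$ almost surely, and
  $J_n(h)\to0$ almost surely for each fixed $h$. By the
  Arzel\`a--Ascoli theorem, $\{\nabla f\colon f\in\mathcal{F}\}$ has a
  finite $1/j$-net in the supremum norm for every $j\ge1$. Almost
  surely $J_n\to0$ on all these nets, and hence
  $\sup_f|J_n(\nabla f)|\to0$.
\end{proof}

The class $\{\kappa(\cdot,z)\colon z\in\Omega\}$ gives Lemma~3 of
\citet{tang-nonpar}. If $\mathcal{F}$ is in addition $F$-Donsker, the
proposition shows that the empirical process of the $\bW_1\hat X_i$
has the same Brownian bridge limit as that of the $X_i$. This is their
Theorem~4, with the derivative bounds taken on a neighborhood of the
support, where the estimates lie.

\section{Discussion}
\label{sec:discussion}
Each latent position is estimated with an error of order about
$N^{-1/2}$, yet under the null hypothesis the statistic moves by only
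$o(1/N)$. The proof traces this to two cancellations. The edge noise
averages out in every prescribed direction
(Lemma~\ref{lem:embedding}), which brings the change down to
$O(\sqrt{\log N}/N)$. The two samples then cancel in the derivatives
of the statistic (Lemma~\ref{lem:cancel}), which supplies the rest.

The bound in Eq.~\eqref{eq:final} applies to any sum
$\sum_{a,b}c_{ab}\,\kappa(\hat Z_a,\hat Z_b)$ with deterministic
symmetric weights of size $O(1/N)$, compared with the same sum at the
$Z_a$. It may therefore be of use for other degenerate statistics. As
in \citet{tang-nonpar}, the comparison involves the random matrix
$\bW_{n,m}$, so Theorem~\ref{thm:main} does not by itself identify the
null distribution of $NU_{n,m}(\hat\bX,\hat\bY)$.

\appendix
\section{Additional Proofs}

\subsection{Proof of Lemma~\ref{lem:embedding}}
\label{sec:proof-lemma}
Since $n$ and $m$ are both of order $N$ and $d$ is fixed, it is enough
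to treat the first graph and, for (ii) and (iii), one column of its
embedding. Here $O(\cdot)$ hides deterministic constants depending
only on $F$, and $n$ is large.

\emph{The latent positions.} Applying (H) to each entry gives
$\|n^{-1}\bX^\top\bX-\Ex[X_1X_1^\top]\|\lesssim\eps$. By (P),
$\|\bW_1-\bT_1\|\lesssim\eps$, which proves (i). Let
$\lambda_1\ge\dots\ge\lambda_d$ be the eigenvalues of $\bX^\top\bX$,
and note that $\lambda_1\le n$. By (P) and
Assumption~\ref{ass:distinct}, there is $\gamma>0$ such that
\begin{equation}
  \label{eq:gaps}
  \text{the numbers } \lambda_1,\dots,\lambda_d,0
  \text{ are at least } \gamma n \text{ apart,}
\end{equation}
except with probability decaying faster than any power of $N$. From
now on we condition on $(\bX,\bY)$ and assume Eq.~\eqref{eq:gaps}.

\emph{The noise.} Put $\bP=\bX\bX^\top$ and $\bE=\bA-\bP$. For fixed
unit vectors $u,v\in\R^n$,
\begin{equation*}
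  u^\top\bE v=\sum_{i<j}(u_iv_j+u_jv_i)\bE_{ij}-\sum_iu_iv_i\bP_{ii}.
\end{equation*}
The last sum is at most $1$ in absolute value. In the first, the
$\bE_{ij}$ are independent, centered and bounded by $1$, and the
squared coefficients sum to at most $2$. Hence, by (H),
\begin{equation}
  \label{eq:bilinear}
  \Prob\bigl(|u^\top\bE v|>1+t\bigr)\le2e^{-t^2/4}.
\end{equation}
Taking $t=4\sqrt n$ and using (N), we find that $\|\bE\|\le9\sqrt n$
except with probability at most $2\cdot9^ne^{-4n}\le2e^{-n}$. The
$O(\cdot)$ bounds below hold whenever $\|\bE\|\le9\sqrt n$.

\emph{One column.} Let $x$ and $\hat x$ be the $k$th columns of
$\bX\bW_1$ and $\hat\bX$, and put $\delta=\hat x-x$. The nonzero
eigenvalues of $\bP$ are $\lambda_1,\dots,\lambda_d$. By (P), the $d$
largest eigenvalues of $\bA$ are simple and of order $n$, and the
others are $O(\sqrt n)$. Thus $\bA$ and $|\bA|$ have the same $d$
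leading eigenpairs, and
\begin{equation}
  \label{eq:eigen}
  \bA\hat x=\|\hat x\|^2\hat x, \qquad \bP x=\|x\|^2x, \qquad
  \|\hat x\|^2=\hat\lambda_k, \qquad \|x\|^2=\lambda_k .
\end{equation}
By (P) again, the lengths of $\hat x$ and $x$ differ by at most
$\|\bE\|/\sqrt{\lambda_k}=O(1)$, and their unit directions differ by
at most $2^{3/2}\|\bE\|/(\gamma n)=O(n^{-1/2})$. Since
$\|x\|\le\sqrt n$, we get $\|\delta\|=O(1)$. This proves (ii).

Now subtract the two eigenvector equations in Eq.~\eqref{eq:eigen},
using $\bA=\bP+\bE$ and
$\|\hat x\|^2=\lambda_k+2x^\top\delta+\|\delta\|^2$. The result is the
identity
\begin{equation}
  \label{eq:identity}
  \bL\delta=\bE x+r, \qquad
  \bL=\lambda_k\mathbf{I}-\bP+2xx^\top, \qquad
  r=\bE\delta-2(x^\top\delta)\delta-\|\delta\|^2\hat x .
\end{equation}
Each term of $r$ has norm $O(\sqrt n)$. The symmetric matrix $\bL$
depends only on $\bX$. Its eigenvalues are $2\lambda_k$, the
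differences $\lambda_k-\lambda_j$ for $j\ne k$, and $\lambda_k$. So
$\|\bL^{-1}\|\le1/(\gamma n)$ by Eq.~\eqref{eq:gaps}, and for the
corresponding column $v\in\R^n$ of the first $n$ rows of $\bM$,
\begin{equation}
  \label{eq:linear}
  v^\top\delta=(\bL^{-1}v)^\top\bE x+O(n^{-1/2}\|v\|).
\end{equation}
The vectors $\bL^{-1}v$ and $x$ are fixed by the conditioning, and the
product of their norms is at most $\|v\|/(\gamma\sqrt n)$.
Eq.~\eqref{eq:bilinear}, with $t$ a large multiple of $\sqrt{\log N}$,
now gives $v^\top\delta\lesssim\eps\|v\|$. Summing over the $d$
columns and the two graphs proves (iii). \qed

\subsection{The signs must be matched}
\label{sec:example}
Let $d=1$ and $m=n$, let $F=G$ be the point mass at $1/2$, and let
$\kappa(x,y)=e^{-(x-y)^2}$. Then $H_0$ holds. Take the unmatched signs
$\bT_1=1$ and $\bT_2=-1$, so that $Z_a=1/2$ for $a\le n$ and
$Z_a=-1/2$ for $a>n$. A direct calculation gives $g_a=(8/e)Z_a$. Since
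$\bL^{-1}x=x/(2\lambda_1)$ and $\lambda_1=n/4$, Eq.~\eqref{eq:linear}
with $v=x$ reads
\begin{equation*}
  x^\top\delta=\frac1n\sum_{i<j}\bE_{ij}+O(1),
\end{equation*}
and the same holds for the second graph. Let
$S\sim\mathrm{Binomial}(n(n-1),1/4)$ be the total number of edges in
the two graphs. By Eq.~\eqref{eq:taylor},
\begin{equation*}
  D_N=\frac{16}{e}\cdot\frac{S-\Ex S}{n}+R_N,
\end{equation*}
where $|R_N|$ is below a fixed constant with probability tending to
one. The first term has a nondegenerate normal limit, so $D_N$ does
not tend to zero, even in probability. Using $\bW_{n,m}=1$ in place of
$-1$ does not help, because $U_{n,m}(\bX,\bY)=0$ while
$U_{n,m}(\hat\bX,\hat\bY)\to2-2/e$.

\end{document}
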